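\documentclass[leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cLR}{{\mathcal{LR}}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tr{\operatorname{trace}}
\newcommand\sgn{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{rem}{\refstepcounter{thm}
\medskip \noindent {\em Remark \thethm} }{\par\medskip}
\newenvironment{defn}{\refstepcounter{thm}
\medskip \noindent {\bf Definition \thethm} }{\par\medskip}
\newenvironment{exmp}{\refstepcounter{thm}
\medskip \noindent {\bf Example \thethm} }{\par\medskip}
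\newenvironment{proof}{\noindent {\it Proof.}}{\hfill $\Box$ \smallskip}

\begin{document}

\title{On Geck's description of the Kazhdan--Lusztig order:\\
a case-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a finite Coxeter group. Geck has shown that, for equal
parameters, the Kazhdan--Lusztig pre-order on $\Irr(W)$ is generated by
induction, truncated induction and tensoring with sign. His proof rests on
the classification of special representations and on a type-by-type
verification due to Spaltenstein. We give a short proof which treats all
$W$ at once. The verification is replaced by a vanishing theorem for a
Koszul complex, and the special representations by Perron's theorem on
positive matrices. As a by-product, we recover the theorem that Lusztig's
families are given by the two-sided cells.
\end{abstract}

\section{Introduction} \label{sec0}

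Let $W$ be a finite Coxeter group and $\Irr(W)$ the set of its complex
irreducible representations, up to isomorphism. Every $E\in\Irr(W)$ belongs
to a two-sided Kazhdan--Lusztig cell \cite{KaLu}, so the order on cells
induces a pre-order $\leq_{\cLR}$ on $\Irr(W)$. Building on Lusztig's
definition of families \cite{LuBook} and on work of Spaltenstein
\cite{Spalt}, Geck \cite{Geck} introduced a second pre-order $\preceq$,
defined through induction from parabolic subgroups and tensoring with the
sign representation~$\sgn$. His main theorem \cite[Theorem~4.11]{Geck} reads:

\smallskip
{\em In the equal parameter case, the relations $\leq_{\cLR}$ and $\preceq$
coincide, for every finite Coxeter group $W$.}
\smallskip

The proof in \cite{Geck} is an induction on the rank. To start the
inductive step, one must know that suitable two-sided cells meet a proper
parabolic subgroup. This is obtained from Spaltenstein's type-by-type results on
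unipotent classes, via the Springer correspondence, and by computer in the
non-crystallographic types. To complete the step, one uses the induction
of cells, a theorem of Lusztig and Xi, and Lusztig's theorems on special
representations in families and in left cells. Later work
\cite{GeIa}, \cite{GuJa} studies $\preceq$ in type $B_n$ with unequal
parameters; we know of no other proof of the theorem itself.

Our purpose is to prove the theorem without any of these ingredients. We
keep the inductive scheme of Spaltenstein and Geck. From Kazhdan--Lusztig
theory we take only the standard facts listed in Theorem~\ref{known}, chiefly
positivity and the monotonicity of the $\ba$-function. The new ingredient
concerns nothing but the character table. Let $\omega_E$ be the scalar by
which the sum of all reflections acts on $E$.

\smallskip
{\em If $W\neq\{1\}$ and $\omega_E\geq 0$, then $E$ occurs in a
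representation which is induced from a proper parabolic subgroup and whose
constituents $F$ all satisfy $\omega_F\leq\omega_E$.}
\smallskip

To prove this, we take the free module on $E$ over the symmetric algebra of
the reflection representation, and factor out all constituents $F$ with
$\omega_F>\omega_E$. An Euler characteristic shows that the quotient has
infinite dimension. It then has a non-zero fibre away from the origin, and
inducing this fibre gives the required representation.

Several ideas in the proof have earlier sources. Our module is a variant of
those studied by Kato \cite{Kato}, and Proposition~\ref{vanish} is an
analogue of the vanishing of Ext groups which he proves geometrically, for
orders coming from the Springer correspondence; see also \cite{PVdB}. We
argue instead with a Laplacian, in the manner of Bochner and of Kostant
\cite{Kostant}. That the sum of the reflections enters such a computation
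is familiar from the theory of Dunkl operators \cite{DJO}. The Euler
characteristic is an elliptic virtual character in the sense of
\cite{Reeder}. Finally, the idea of singling out a representation in each
cell by Perron's theorem is due to Kildetoft and Mazorchuk \cite{KiMa}; see
also Lusztig \cite{LuPos}.

Section~\ref{sec1} fixes the definitions and states the results that we
quote. Section~\ref{sec2} relates cells to induced representations and
contains the easy half of the theorem. The statement on $\omega_E$ is proved
in Section~\ref{sec3}, which does not involve cells. The two parts are
combined in Section~\ref{sec4}.

\section{Cells and the relation $\preceq$} \label{sec1}

Let $S$ be the set of simple reflections of $W$, let $l$ be the length
function and $T$ the set of all reflections. The element
\[ \Omega:=\sum_{t\in T} t\]
is central in $\C[W]$. It acts on $E\in\Irr(W)$ by a real scalar
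$\omega_E$, and $\omega_{E\otimes\sgn}=-\omega_E$.

We use the conventions of \cite{Geck}, in the equal parameter case. Thus
$\bH$ is the Iwahori--Hecke algebra over $\C[v,v^{-1}]$, with basis
$\{T_w\}$ and relations $T_s^2=1+(v-v^{-1})T_s$ for $s\in S$. Each
$E\in\Irr(W)$ deforms to an irreducible representation $E_v$ of $\bH$ over
$\C(v)$, and $\ba_E$ is the least $i\geq 0$ such that
$v^i\tr(T_w,E_v)\in\C[v]$ for all $w\in W$.

Let $I\subseteq S$, let $W_I$ be the subgroup generated by $I$, and let
$M\in\Irr(W_I)$. We write $M\uparrow E$ if $E$ occurs in
$\Ind_{W_I}^W(M)$ or, equivalently, if $M$ occurs in the restriction of
$E$. We write $M\rightsquigarrow E$ if $M\uparrow E$ and $\ba_M=\ba_E$.

\begin{defn}{\bf (Geck \cite[Def.~2.10]{Geck})} \label{defprec}
The pre-order $\preceq$ on $\Irr(W)$ is defined by recursion on $|S|$. It
is the smallest reflexive and transitive relation such that
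\[ E\preceq E' \qquad\mbox{and}\qquad E'\otimes\sgn\preceq E\otimes\sgn\]
whenever there are $I\subsetneqq S$ and $M,M'\in\Irr(W_I)$ with
\[ M\preceq M',\qquad M\uparrow E,\qquad M'\rightsquigarrow E'.\]
\end{defn}

By construction, $E\preceq E'$ is equivalent to $E'\otimes\sgn\preceq
E\otimes\sgn$. Lusztig's {\em families} \cite[4.2]{LuBook} are the classes
of the equivalence relation obtained from the same recursion when $M,M'$
are required to lie in one family and $M\uparrow E$ is strengthened to
$M\rightsquigarrow E$.

Let $\{C_w\}$ be the Kazhdan--Lusztig basis of $\bH$, so that $C_s=T_s-v$,
and let $c_w\in\C[W]$ be the specialisation of $(-1)^{l(w)}C_w$ at $v=1$.
The $c_w$ form a basis of $\C[W]$. The pre-order $\leq_{\cLR}$ on $W$ is
generated by the pairs $x\leq_{\cLR}y$ such that $c_x$ occurs in $c_sc_y$
or in $c_yc_s$ for some $s\in S$. (Nothing is lost by specialising: for
$x\neq y$, the coefficients of $C_x$ in $C_sC_y$ and $C_yC_s$ are
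integers.) Its equivalence classes are the two-sided cells. Left
multiplication alone gives the left cells, and each left cell indexes a
basis of a subquotient of the left regular representation. The left cells
whose representation contains a given $E$ all lie in one two-sided cell
$\cF_E$; see \cite[5.15]{LuBook}. We write $E\leq_{\cLR}E'$ if
$\cF_E\leq_{\cLR}\cF_{E'}$, and $E\sim_{\cLR}E'$ if $\cF_E=\cF_{E'}$.

For $w\in W_I$, the element $c_w$ is the same for $W_I$ as for $W$. Hence
$x\leq_{\cLR}y$ in $W_I$ implies $x\leq_{\cLR}y$ in $W$. In particular,
each two-sided cell of $W_I$ is contained in one of $W$.

\begin{thm} \label{known} The following hold for any finite $W$.
\begin{itemize}
\item[(a)] {\rm (Elias--Williamson \cite{EW})} Each product $c_xc_y$ is a
linear combination of the $c_z$ with non-negative coefficients.
\item[(b)] {\rm (Lusztig \cite{Lusztig03})} There is a function $\ba\colon
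W\rightarrow\Z$, whose restriction to $W_I$ is the corresponding function
for $W_I$, with the following properties. If $x\leq_{\cLR}y$, then
$\ba(x)\geq\ba(y)$, with equality exactly when $x,y$ lie in the same
two-sided cell. If $x\in\cF_E$, then $\ba(x)=\ba_E$.
\item[(c)] {\rm (\cite[5.14]{LuBook}, \cite[11.7]{Lusztig03})}
$E\leq_{\cLR}E'$ is equivalent to $E'\otimes\sgn\leq_{\cLR}E\otimes\sgn$.
\item[(d)] {\rm (\cite[5.11]{LuBook}, \cite[\S 9.4]{gepf})}
$\ba_{E\otimes\sgn}-\ba_E=\omega_E$ for all $E\in\Irr(W)$.
\end{itemize}
\end{thm}

\noindent {\em Comments.} Part (a) was known earlier for Weyl groups and,
by computation, for the other types; the proof in \cite{EW} is uniform.
Part (b) consists of {\bf P4}, {\bf P11}, {\bf P12} and Prop.~20.6 in
\cite{Lusztig03}, which follow from positivity. Both are also used in
\cite{Geck}. Parts (c) and (d) are elementary. For (d), the central element
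$z=\sum_wT_wT_{w^{-1}}$ acts on $E_v$ by a Laurent polynomial whose lowest
term has degree $-2\ba_E$. The automorphism $T_s\mapsto -T_s^{-1}$
exchanges $E_v$ with $(E\otimes\sgn)_v$ and sends $z$ to $T_{w_0}^{-2}z$,
where $w_0$ is the longest element. Finally, $T_{w_0}^2$ acts on $E_v$ by
$v^{2\omega_E}$.

\begin{lem} \label{mono} If $E\leq_{\cLR}E'$, then $\omega_E\leq
\omega_{E'}$, with equality exactly when $E\sim_{\cLR}E'$.
\end{lem}

\begin{proof} By Theorem~\ref{known}(d), we have
\[\omega_{E'}-\omega_E=(\ba_E-\ba_{E'})+
(\ba_{E'\otimes\sgn}-\ba_{E\otimes\sgn}).\]
By (b) and (c), each bracket is non-negative and vanishes exactly when
$E\sim_{\cLR}E'$.
\end{proof}

\section{Two-sided cells and the group algebra} \label{sec2}

For $E\in\Irr(W)$, let $B_E$ be the corresponding simple two-sided ideal of
$\C[W]$ and $1_E$ its identity element. Let $X\subseteq W$ be a subset
which is closed under going down in $\leq_{\cLR}$. Then
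\begin{equation} \label{ideal}
\mbox{span}\{c_x\mid x\in X\}=\bigoplus_{E\,:\,\cF_E\subseteq X}B_E.
\end{equation}
Indeed, the left hand side is a two-sided ideal and so a sum of certain
$B_E$. As a left module, it is filtered by the representations of the left
cells in $X$, and this determines which $E$ appear.

\begin{lem} \label{act} Let $E\in\Irr(W)$.
\begin{itemize}
\item[(a)] If $c_yE\neq 0$, then $\cF_E\leq_{\cLR}y$.
\item[(b)] There is some $y\in\cF_E$ such that $c_yE\neq 0$ and $c_y$
occurs in $1_E$.
\end{itemize}
\end{lem}

\begin{proof} For (a), apply (\ref{ideal}) to $X=\{x\mid x\leq_{\cLR}y\}$.
For (b), note that $1_E$ is a combination of elements $c_y$ with
$y\leq_{\cLR}\cF_E$, again by (\ref{ideal}). One of the terms must act
non-trivially on $E$, and then $y\in\cF_E$ by (a).
\end{proof}

The next two statements are known (see \cite[\S\S 2--4]{Geck}). With
Lemma~\ref{act}, their proofs take only a few lines.

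\begin{lem} \label{ind} Let $I\subseteq S$ and $M\in\Irr(W_I)$.
\begin{itemize}
\item[(a)] Suppose that $M\uparrow E$. Then $\cF_E\leq_{\cLR}\cF_M$ and
$\ba_E\geq\ba_M$. Moreover, $M\rightsquigarrow E$ if and only if
$\cF_M\subseteq\cF_E$.
\item[(b)] There is some $E\in\Irr(W)$ with $M\rightsquigarrow E$.
\end{itemize}
\end{lem}

\begin{proof} Choose $y\in\cF_M$ as in Lemma~\ref{act}(b), applied to $W_I$.

(a) Since $M$ occurs in the restriction of $E$, we have $c_yE\neq 0$ and so
$\cF_E\leq_{\cLR}y$. By Theorem~\ref{known}(b), we get
$\ba_E\geq\ba(y)=\ba_M$, with equality exactly when $y\in\cF_E$.

(b) The element $1_M$ annihilates $E$ unless $M\uparrow E$, so it lies in
the sum of the $B_E$ with $M\uparrow E$. Hence $c_y$ occurs in an element
of one such $B_E$, and (\ref{ideal}) gives $y\leq_{\cLR}\cF_E$. By (a), we
have $y\in\cF_E$ and $M\rightsquigarrow E$.
\end{proof}

\begin{prop} \label{easy} The relation $E\preceq E'$ implies
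$E\leq_{\cLR}E'$.
\end{prop}

\begin{proof} We use induction on $|S|$. By Theorem~\ref{known}(c), it
suffices to treat the case where $M\preceq M'$, $M\uparrow E$ and
$M'\rightsquigarrow E'$, as in Definition~\ref{defprec}. The inductive
hypothesis and Lemma~\ref{ind}(a) then give
$\cF_E\leq_{\cLR}\cF_M\leq_{\cLR}\cF_{M'}\subseteq\cF_{E'}$.
\end{proof}

For the reverse implication we need a converse of Lemma~\ref{act}(a), for
one representation in each cell.

\begin{prop}[Cf.\ Kildetoft--Mazorchuk \cite{KiMa}] \label{perron}
For every two-sided cell $\cF$ there is a representation
$E^{\cF}\in\Irr(W)$, belonging to $\cF$, such that $c_yE^{\cF}\neq 0$
whenever $\cF\leq_{\cLR}y$.
\end{prop}

\begin{proof} Put $c=\sum_{w\in W}c_w$. By Theorem~\ref{known}(a), no
cancellation takes place in products of basis elements. So if
$x\leq_{\cLR}y$, then $c_x$ occurs in some $c_wc_yc_{w'}$ and hence has a
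positive coefficient in $c\,c_y\,c$.

Let $U$ be the span of $\{c_x\mid x\leq_{\cLR}\cF\}$ modulo the span of
those of these $c_x$ with $x\notin\cF$. It has the basis
$\{c_x\mid x\in\cF\}$ and, by (\ref{ideal}), it is the direct sum of the
$B_E$ with $\cF_E=\cF$. All matrix entries of the operator $u\mapsto cuc$
on $U$ are positive. By Perron's theorem, this operator has a
one-dimensional eigenspace spanned by a vector $u$ with positive
coordinates. Since each $B_E$ is stable under the operator, $u$ lies in a
single summand $B_E$. We take $E^{\cF}:=E$.

Suppose that $\cF\leq_{\cLR}y$ and $c_yE=0$. Then $(c\,c_y\,c)u=0$. All
vectors $c_xu$ have non-negative coordinates, so $c_xu=0$ for each
$x\leq_{\cLR}y$, and in particular for each $x\in\cF$. Thus $Uu=0$. This is
impossible, because the algebra $U$ has an identity element.
\end{proof}

\section{Koszul homology and induced representations} \label{sec3}

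In this section we assume that $n:=|S|\geq 1$, and we fix $E\in\Irr(W)$.
We call $F\in\Irr(W)$ {\em high} if $\omega_F>\omega_E$, and {\em low}
otherwise. A representation of $W$ is called high (or low) if all its
irreducible constituents are. On tensor products, $W$ acts diagonally.

Let $V$ be the complexified reflection representation, and let
$x_1,\ldots,x_n$ be an orthonormal basis of its real form. Let $R$ be the
symmetric algebra and $\Lambda=\bigoplus_i\Lambda^i$ the exterior algebra
of $V$. We give $V$ and $\Lambda$ their usual Hermitian inner products.
Denote by $e_j$ the operator $x_j\wedge-$ on $\Lambda$, and by $e_j^*$ its
adjoint. Then $e_j^*e_m+e_me_j^*=\delta_{jm}$, and $e_me_j^*$ is the
derivation of $\Lambda$ extending the matrix unit $x_j\mapsto x_m$ on $V$.

Let $K$ be the $R$-submodule of $R\otimes E$ generated by all its high
isotypic components. It is graded and $W$-stable. We set
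\[ N:=(R\otimes E)/K=\bigoplus_{k\geq 0}N_k.\]
Then $N$ is low, $N_0=E$ and $N_{k+1}=VN_k$. The Koszul complex of $N$ is
$N\otimes\Lambda$, with the $W$-equivariant differential
\[ \partial=\sum_jx_j\otimes e_j^*\colon\quad
N_k\otimes\Lambda^i\longrightarrow N_{k+1}\otimes\Lambda^{i-1}.\]
We denote its homology in exterior degree $i$ by $H_i(N)$. Clearly
$H_0(N)=E$. The free module $R\otimes E$ has $H_1=0$, so the long exact
sequence embeds $H_1(N)$ into $H_0(K)=K/VK$. By the definition of $K$, it
follows that
\begin{equation} \label{H1}
H_1(N)\ \mbox{is high}.
\end{equation}

\begin{prop} \label{vanish} The representation $H_i(N)$ is high for every
$i\geq 1$.
\end{prop}

\begin{proof} Choose a real number $\lambda>\omega_E$ which is smaller than
$\omega_F$ for every high $F$, and put $Z:=\lambda-\Omega\in\C[W]$. Then
$Z$ acts by a positive scalar on each low irreducible representation, and
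by a negative scalar on each high one. It commutes with all $W$-equivariant
maps. Below, $A\geq 0$ means that the self-adjoint operator $A$ is positive
semi-definite.

\smallskip
{\em Step 1. There are $W$-invariant inner products on the spaces $N_k$
such that $\partial\partial^*=Z$ on $N_k$ for all $k\geq 1$.}

Take any invariant inner product on $N_0$, and suppose that one has been
chosen on $N_k$. The map $\partial\colon N_k\otimes V\rightarrow N_{k+1}$
is surjective. For the quotient inner product $(\;,\;)$ on $N_{k+1}$, we
have $\partial\partial^*=1$. As $N_{k+1}$ is low, $\langle a,b\rangle:=
(Za,b)$ is also an invariant inner product. Passing to it replaces
$\partial^*$ by $\partial^*Z$, which gives $\partial\partial^*=Z$.

\smallskip
Using these inner products, we define operators on $N\otimes\Lambda$ by
\[ \Delta:=\partial\partial^*+\partial^*\partial
\qquad\mbox{and}\qquad D:=\Delta-Z.\]
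They are self-adjoint, preserve each finite-dimensional space
$N_k\otimes\Lambda^i$, and commute with $\partial$, $\partial^*$ and $W$.
As usual, the kernel of $\Delta$ on $N\otimes\Lambda^i$ is isomorphic to
$H_i(N)$. Let $D_0$ be the restriction of $D$ to $N=N\otimes\Lambda^0$. It
is zero on $N_k$ for $k\geq 1$, by Step~1, and it equals $-Z$ on $N_0$.
Thus $D_0\leq 0$.

\smallskip
{\em Step 2. If $D\geq 0$ on $N_k\otimes V$, then $D\geq 0$ on
$N_k\otimes\Lambda^i$ for all $i\geq 1$.}

Let $x_j^*$ be the adjoint of multiplication by $x_j$ on $N$. Then
$\partial^*=\sum_jx_j^*\otimes e_j$ and
\[ \Delta=\sum_jx_jx_j^*\otimes 1+
\sum_{j,m}(x_m^*x_j-x_jx_m^*)\otimes e_me_j^*.\]
If $t$ is a reflection, then $t-1$ has rank one on $V$. Therefore $t-1$
acts on $\Lambda$ as a derivation, that is, as a linear combination of the
$e_me_j^*$. Writing $t\otimes t=t\otimes 1+t\otimes(t-1)$ and summing over
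$t\in T$, we see that on $N_k\otimes\Lambda$ we have
\[ D=D_0\otimes 1+\sum_{j,m}A_{mj}\otimes e_me_j^*
\qquad\mbox{with}\quad A_{mj}\in\mbox{End}(N_k).\]
Let $A$ be the restriction of the last sum to $N_k\otimes V$. We are
assuming that $D_0+A\geq 0$; since $D_0\leq 0$, we also have $A\geq 0$.
Identify $\Lambda^i$ with the alternating tensors in $V^{\otimes i}$. On
$N_k\otimes V^{\otimes i}$, let $A^{(r)}$ denote $A$ acting on $N_k$ and
the $r$-th factor~$V$. Since the $e_me_j^*$ are derivations, $D$ is the
restriction to $N_k\otimes\Lambda^i$ of
\[ (D_0+A^{(1)})+A^{(2)}+\cdots+A^{(i)}.\]
Each of these $i$ terms is positive semi-definite, which proves the claim.

\smallskip
{\em Step 3. We have $D\geq 0$ on $N_k\otimes V$ for all $k\geq 0$.}

We use induction on $k$, with $N_{-1}=0$. There is an orthogonal
decomposition into $D$-stable subspaces
\[ N_k\otimes V=\partial(N_{k-1}\otimes\Lambda^2)\;\oplus\;
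\partial^*(N_{k+1})\;\oplus\;\ker(\Delta|_{N_k\otimes V}).\]
By induction and Step~2, the eigenvalues of $D$ on
$N_{k-1}\otimes\Lambda^2$ are non-negative. As $D$ commutes with
$\partial$, the same holds on the first summand. On the second summand $D$
is zero, because it is zero on $N_{k+1}$ and commutes with $\partial^*$.
The third summand is high by (\ref{H1}), so there $D=-Z\geq 0$.

\smallskip
Now let $i\geq 1$. By Steps 2 and 3, we have $-Z=D\geq 0$ on the kernel of
$\Delta$ in $N\otimes\Lambda^i$. Hence this kernel, which is isomorphic to
$H_i(N)$, is high.
\end{proof}

\begin{cor} \label{infinite} If $\omega_E\geq 0$, then $N$ has infinite
dimension.
\end{cor}

\begin{proof} Suppose that $N$ is finite-dimensional, and consider the
virtual character
\[ \chi:=\sum_i(-1)^i[N\otimes\Lambda^i]=\sum_i(-1)^i[H_i(N)].\]
The first expression gives $\chi(w)=\tr(w,N)\det_V(1-w)$. So $\chi(1)=0$.
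Moreover, if $\chi(w)\neq 0$, then $1$ is not an eigenvalue of the
orthogonal map $w$, and so $\sgn(w)=\det_V(w)=(-1)^n$. Thus
$\sgn\chi=(-1)^n\chi$.

By the second expression and Proposition~\ref{vanish}, $\chi$ is $[E]$ plus
an integral combination of high characters. Since $\chi(1)=0$, some high
$F$ has a non-zero coefficient in $\chi$. Then so does $F\otimes\sgn$. But
\[ \omega_{F\otimes\sgn}=-\omega_F<-\omega_E\leq\omega_E,\]
so $F\otimes\sgn$ is neither high nor isomorphic to $E$, a contradiction.
\end{proof}

\begin{thm} \label{key} Assume that $\omega_E\geq 0$. Then there are
$I\subsetneqq S$ and $M\in\Irr(W_I)$ such that $M\uparrow E$, and such that
$\omega_F\leq\omega_E$ for all $F\in\Irr(W)$ with $M\uparrow F$.
\end{thm}

\begin{proof} For $p\in V^*$, let $\fm_p\subseteq R$ be the corresponding
maximal ideal and put $N(p):=N/\fm_pN$. The $R$-module $N$ is finitely
generated and of infinite dimension, so its support contains a point
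$p\neq 0$. By Nakayama's lemma, $N(p)\neq 0$.

Let $W_p$ be the stabiliser of $p$. By the Chinese remainder theorem, there
is a $W$-equivariant surjection
\[ N\longrightarrow\bigoplus_{q\in W\cdot p}N(q)\cong\Ind_{W_p}^W N(p).\]
Hence this induced representation is low. Since $E$ generates $N$, the
$W_p$-module $N(p)$ is a non-zero quotient of $E$. By Frobenius
reciprocity, $E$ occurs in $\Ind_{W_p}^WN(p)$.

The group $W_p$ fixes the real and imaginary parts of $p$, one of which is
non-zero. After replacing $p$ by a conjugate, we can assume that this
non-zero vector lies in the closed fundamental chamber. Its stabiliser is then
$W_I$ for some $I\subsetneqq S$, and $W_p\subseteq W_I$. By transitivity of
induction, some irreducible constituent $M$ of $\Ind_{W_p}^{W_I}N(p)$
satisfies $M\uparrow E$, and $\Ind_{W_I}^W(M)$ is low.
\end{proof}

\begin{exmp} Let $W$ be of type $A_2$ and $E=V$. Then $\omega_E=0$, and the
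unit representation is the only high one. The submodule $K$ is generated by
the differentials of the two basic invariants, so $N$ is supported on the
reflecting lines. At a non-zero point of the line fixed by $s\in S$, the
fibre of $N$ is the sign representation $M$ of $\langle s\rangle$. It
induces to $V\oplus\sgn$.
\end{exmp}

\section{The order on families} \label{sec4}

We first translate Theorem~\ref{key} into a statement about truncated
induction.

\begin{prop} \label{trunc} Let $W\neq\{1\}$ and let $E\in\Irr(W)$ satisfy
$\omega_E\geq 0$. Then $M\rightsquigarrow E$ for some $I\subsetneqq S$ and
$M\in\Irr(W_I)$.
\end{prop}

\begin{proof} Take $M$ as in Theorem~\ref{key}. By Lemma~\ref{ind}(b),
there is some $F$ with $M\rightsquigarrow F$. Lemma~\ref{ind}(a) gives
$\cF_E\leq_{\cLR}\cF_M\subseteq\cF_F$, while $\omega_F\leq\omega_E$ by the
choice of $M$. So $E\sim_{\cLR}F$ by Lemma~\ref{mono}, and therefore
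$\ba_E=\ba_F=\ba_M$.
\end{proof}

In particular, if $\cF_E$ meets no proper parabolic subgroup, then
$\ba_{E\otimes\sgn}<\ba_E$. This is the statement which is obtained case by
case in \cite[Lemma~4.9, Cor.~4.10]{Geck}.

\begin{lem} \label{step} Let $W\neq\{1\}$, let $E'\in\Irr(W)$ satisfy
$\omega_{E'}\geq 0$, and let $\cF\leq_{\cLR}\cF_{E'}$ be a two-sided cell.
Then there are $I\subsetneqq S$ and $M,M'\in\Irr(W_I)$ such that
\[ M\leq_{\cLR}M'\ \mbox{ in $\Irr(W_I)$},\qquad M\uparrow E^{\cF},
\qquad M'\rightsquigarrow E'.\]
If $\cF=\cF_{E'}$, then we even have $M\sim_{\cLR}M'$ and
$M\rightsquigarrow E^{\cF}$.
\end{lem}

\begin{proof} Proposition~\ref{trunc} provides $I$ and $M'$. Pick
$y\in\cF_{M'}$. By Lemma~\ref{ind}(a), we have $y\in\cF_{E'}$, and so
$c_yE^{\cF}\neq 0$ by Proposition~\ref{perron}. As $c_y\in\C[W_I]$, the
restriction of $E^{\cF}$ to $W_I$ has an irreducible constituent $M$ with
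$c_yM\neq 0$. Lemma~\ref{act}(a), applied to $W_I$, shows that
$M\leq_{\cLR}M'$.

We now have $\ba_{E^{\cF}}\geq\ba_M\geq\ba_{M'}=\ba_{E'}$. If
$\cF=\cF_{E'}$, then the outer terms agree, and so all four do. This gives
$M\rightsquigarrow E^{\cF}$ and, by Theorem~\ref{known}(b) for $W_I$, also
$M\sim_{\cLR}M'$.
\end{proof}

\begin{thm}[Geck \protect{\cite[Theorem~4.11]{Geck}}] \label{mainthm}
Let $W$ be any finite Coxeter group, with equal parameters, and let
$E,E'\in\Irr(W)$. Then $E\leq_{\cLR}E'$ if and only if $E\preceq E'$.
\end{thm}

\begin{proof} In view of Proposition~\ref{easy}, it remains to show that
$E\leq_{\cLR}E'$ implies $E\preceq E'$. We use induction on $|S|$, the case
$S=\varnothing$ being trivial. Both relations are unchanged when $(E,E')$
is replaced by $(E'\otimes\sgn,E\otimes\sgn)$. By Lemma~\ref{mono}, we have
$\omega_{E'}\geq 0$ or $\omega_{E\otimes\sgn}=-\omega_E\geq 0$. So we can
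always arrange that $\omega_{E'}\geq 0$. Put $\cF=\cF_E$.
Lemma~\ref{step} and the inductive hypothesis yield $M\preceq M'$ with
$M\uparrow E^{\cF}$ and $M'\rightsquigarrow E'$. Hence
\[ E^{\cF}\preceq E'.\]

Suppose first that $E\sim_{\cLR}E'$. Then $\omega_E=\omega_{E'}\geq 0$, and
the last part of Lemma~\ref{step} applies to $E$. It gives
$M_1\sim_{\cLR}M_1'$, for some proper parabolic subgroup, with
$M_1\rightsquigarrow E^{\cF}$ and $M_1'\rightsquigarrow E$. By induction,
$M_1'\preceq M_1$. Therefore $E\preceq E^{\cF}\preceq E'$. This proves the
theorem for all pairs of representations belonging to one cell.

In the general case, we apply what has just been shown to the pair
$(E,E^{\cF})$, and again obtain $E\preceq E^{\cF}\preceq E'$.
\end{proof}

We have not assumed that the families are given by the two-sided cells.
This now follows as well.

\begin{cor}[Barbasch--Vogan, Lusztig; see \protect{\cite[5.25]{LuBook}}]
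Two representations $E,E'\in\Irr(W)$ lie in the same family exactly when
$E\sim_{\cLR}E'$.
\end{cor}

\begin{proof} Members of one family are related by $\preceq$ in both
directions, so they belong to one cell by Proposition~\ref{easy}.
Conversely, let $\cF_E=\cF_{E'}=\cF$. After tensoring with $\sgn$ if
necessary, we have $\omega_E=\omega_{E'}\geq 0$. By the last part of
Lemma~\ref{step} and induction on $|S|$, both $E$ and $E'$ lie in the
family of $E^{\cF}$.
\end{proof}

\begin{rem} Section~\ref{sec3} remains valid, with the same proofs, if
$\Omega$ is replaced by $\sum_{t\in T}L(t)\,t$, where $L$ is any real
function on $T$ which is constant on conjugacy classes. However,
Theorem~\ref{known}(a), on which Proposition~\ref{perron} depends, fails in
general for unequal parameters. So our argument does not settle Geck's
conjecture \cite[Conj.~2.12]{Geck} that Theorem~\ref{mainthm} extends to
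that setting.

For Weyl groups, Geck goes on to interpret $\leq_{\cLR}$ as the closure
order on special unipotent classes \cite[Cor.~5.6]{Geck}, a result which he
notes had appeared in work of Barbasch and Vogan. That deduction needs
further geometric results of Spaltenstein, and we have not revisited it.
\end{rem}

\end{document}
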